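\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ttun}{t_{\mathrm{tun}}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The Wang-Landau algorithm runs in polynomial time\\ for the two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

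\begin{abstract}
We study the Wang-Landau algorithm on its original benchmark, the Ising model on the $L\times L$ torus with single spin flips. With deterministic step-sizes and from any initial configuration, the algorithm computes the whole density of states to relative precision $\eps$ in a time polynomial in $L$ and $1/\eps$. No mixing assumption is made. We also show that the relaxation time and the tunneling time of the ideal flat histogram chain lie between $L^{19/4-o(1)}$ and $L^{O(1)}$. The tunneling exponent measured by Dayal \emph{et al.} is $4.743\pm0.007$.
\end{abstract}

\section{Introduction}

Wang and Landau~\cite{WL} designed their algorithm to compute the density of states of a spin system, that is, the number of configurations at each energy. A Metropolis chain is run, and every visit to an energy level makes this level a little less attractive. The accumulated penalties estimate the density of states, and hence the free energy at all temperatures at once. The first demonstration of the method was on the Ising model on the square lattice, where the output can be checked against exact values~\cite{Beale}. This model has remained the standard test case. To our knowledge, it has not been proved that the algorithm passes this test in polynomial time.

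\subsection{Flat histogram techniques}

For the Ising model with $N=L^2$ spins, a single spin flip dynamics at a fixed low temperature needs a time exponential in $L$ to pass from one phase to the other. Flat histogram, or multicanonical, techniques~\cite{BN} replace the Gibbs measure by the measure $\pi_\star$ which gives the same mass to every energy level. We call the Metropolis chain with target $\pi_\star$ the \emph{ideal chain}. One hopes that it goes around barriers by climbing to high energies and coming back. Since $\pi_\star$ depends on the unknown density of states, the Wang-Landau algorithm learns it during the run.

The efficiency of the method thus raises two questions: is the ideal chain fast, and is the learning fast? The usual heuristic for the first treats the energy as a simple random walk on about $N$ levels. It predicts that the \emph{tunneling time}, the mean time to go from the lowest to the highest energy, is of order $N^2$. Dayal \emph{et al.}~\cite{Dayal} simulated the ideal chain and found instead
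\begin{equation}\label{eq:dayal}
\ttun\propto N^2L^{z},\qquad z=0.743\pm0.007 .
\end{equation}
They left the explanation of this power law open. Later simulations located the slowdown near the critical energy~\cite{THT}. The heuristic can also fail completely: for spin glasses, the tunneling times reported in~\cite{Dayal} grow exponentially. A proof of efficiency must therefore use properties of the model.

\subsection{Objectives and main results}

We answer both questions for the Ising model on the torus. The algorithm is the version with deterministic step-sizes studied by Fort, Jourdain, Kuhn, Leli\`evre and Stoltz~\cite{FJKLS}, and its parameters do not depend on $L$.

Our main result, Theorem~\ref{theo:main}, states that with probability at least $1-\eps$, from iteration $(N/\eps)^C$ onwards, every value of the density of states is estimated within a factor $e^{\eps}$. It rests on the upper bound in
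\begin{equation}\label{eq:summary}
c\,\frac{N^2L^{3/4}}{(\log L)^4}\ \le\ \trel,\ \ttun\ \le\ N^C ,
\end{equation}
where $\trel$ is the relaxation time of the ideal chain (Theorems~\ref{theo:gap} and~\ref{theo:lower}). The lower bound shows that the random walk heuristic is wrong. In the notation of~\eqref{eq:dayal} it reads $z\ge 3/4$, a value within the error bar of the measurement.

Most earlier mathematical work on the algorithm concerns a fixed system as the number of iterations grows. Convergence results were obtained in~\cite{LLC,AL}, and the flat histogram criterion was studied in~\cite{JR}. Stability without truncation and a central limit theorem were proved in~\cite{FJKLS}, for proposal densities bounded from below; see also~\cite{DL} for rates. These results do not give a polynomial dependence on the size of the system. The authors of~\cite{FJKLS} single out efficiency as the question that remains, and treat a three-state model in~\cite{FJKLS2}.

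Polynomial bounds for non-adaptive flat histogram and tempering chains are known for mean-field spin models~\cite{MP,BR,Rudzis}. On the square lattice, much is known at a fixed temperature. Lubetzky and Sly~\cite{LS} proved polynomial mixing at the critical point. At low temperature, there are bounds for special initial conditions~\cite{GS}, and polynomial mixing with plus boundary conditions was recently proved by Ganguly and Gheissari~\cite{GG}. The ideal chain, however, visits all temperatures, including those which approach the critical one as $L$ grows. Its relaxation time is also sensitive to atypical configurations, such as those with long interfaces.

The idea of our proof is that such configurations need not be analyzed. A trap whose energy is \emph{above} the equilibrium energy gains weight when the system is heated, so it does not prevent the chain from reaching high temperatures. Only traps of abnormally \emph{low} energy are dangerous. In a ferromagnet these can be excluded by a local argument, because no boundary condition on a box gives a lower energy at its center than the plus boundary condition.

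Several tools are borrowed. Comparing flat histogram sampling with a mixture of Gibbs measures goes back to Madras and Piccioni~\cite{MP}. Lemma~\ref{lem:local} extends the block recursion of~\cite{LS} (see also~\cite{GL}) away from criticality, using the crossing estimates of~\cite{DGP}. The magnetization is a classical test function for critical slowing down (see~\cite{LS}), and the operator bound in Lemma~\ref{lem:FK} follows a standard method for Markov chains (see~\cite{Lezaud}).

We make no attempt to compute the exponent $C$, and we do not know whether $3/4$ is the true value of $z$. The original schedule of~\cite{WL}, which halves the step-size after each flatness test, is not covered.

\medskip

Section~\ref{sec:algo} defines the algorithm and the model. Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:proofs} contains all the proofs.

\section{Description of the algorithm and of the model}\label{sec:algo}

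\subsection{Notation and preliminaries}\label{sec:notation}

Let $\pi$ be a positive probability measure on a finite set $\X$. Let $I$ be a function on $\X$ taking $d\ge2$ values, with level sets, or \emph{strata}, $\X_i=\{I=i\}$. The unknown weights are $\theta_\star(i)=\pi(\X_i)$. For a positive probability vector $\theta$ indexed by the strata, define the probability measure
\[
\pi_\theta(x)\propto \frac{\pi(x)}{\theta(I(x))},\qquad\text{and set}\qquad \pi_\star=\pi_{\theta_\star}.
\]
Each stratum has mass $1/d$ under $\pi_\star$. Fix a symmetric irreducible Markov kernel $q$. The Metropolis kernel $P_\theta$ proposes a move from $x$ to $y$ with probability $q(x,y)$ and accepts it with probability $1\wedge(\pi_\theta(y)/\pi_\theta(x))$. The ideal chain has kernel $P_{\theta_\star}$.

For a positive measure $\nu$ on $\X$, not necessarily normalized, put
\[
\D_\nu(f)=\frac12\sum_{x,y}q(x,y)\,\big(\nu(x)\wedge\nu(y)\big)\,\big(f(y)-f(x)\big)^2 .
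\]
Then $\D_{\pi_\theta}$ is the Dirichlet form of $P_\theta$. The map $\nu\mapsto\D_\nu(f)$ is non-decreasing, positively homogeneous and superadditive. The relaxation time of the ideal chain is
\[
\trel=\sup_{f\text{ non-constant}}\frac{\Var_{\pi_\star}(f)}{\D_{\pi_\star}(f)} .
\]
We write $\osc f=\max f-\min f$.

\subsection{The Wang-Landau algorithm with deterministic step-sizes}

Start from $X_0\in\X$ and a positive probability vector $\theta_0$. At iteration $n+1$, draw $X_{n+1}$ from $P_{\theta_n}(X_n,\cdot)$. Then update the weights, either by the standard rule
\begin{equation}\label{eq:standard}
\theta_{n+1}(i)=\theta_n(i)\,\frac{1+\gamma_{n+1}\un_{\X_i}(X_{n+1})}{1+\gamma_{n+1}\theta_n(I(X_{n+1}))},
\end{equation}
or by the linearized rule of~\cite{FJKLS},
\begin{equation}\label{eq:linear}
\theta_{n+1}(i)=\theta_n(i)\Big(1+\gamma_{n+1}\big[\un_{\X_i}(X_{n+1})-\theta_n(I(X_{n+1}))\big]\Big).
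\end{equation}
Our results hold for both rules. We denote by $\mathcal F_n$ the history up to iteration $n$.

\subsection{The Ising model}\label{sec:ising}

Let $L\ge4$ be even, $\T=(\Z/L\Z)^2$, $N=L^2$ and $\X=\{-1,1\}^{\T}$. The energy of $\sigma\in\X$ is $-S(\sigma)$, where $S(\sigma)=\sum_{uv}\sigma_u\sigma_v$ and the sum runs over the $2N$ edges. The Gibbs measure at inverse temperature $\beta\in\R$ is $\mu_\beta(\sigma)=e^{\beta S(\sigma)}/Z(\beta)$. The critical point is $\beta_c=\frac12\log(1+\sqrt2)$.

The strata are the energy levels, indexed by
\[
I(\sigma)=\frac{2N-S(\sigma)}4\in\{0,2,3,\dots,N-2,N\},
\]
so that $d=N-1$. Note that $2I(\sigma)$ is the number of edges with $\sigma_u\ne\sigma_v$, and that one spin flip changes $I$ by at most $2$. We take $\pi$ uniform, and $q$ flips one uniformly chosen spin. The density of states is $g(i)=|\X_i|=2^N\theta_\star(i)$, and $\pi_\star(\sigma)=1/(d\,g(I(\sigma)))$.

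The stratum $\X_0$ consists of the two constant configurations, and $\X_N$ of the two checkerboards. The tunneling time $\ttun$ is the mean hitting time of $\X_N$ by the ideal chain started in $\X_0$. Reversing the spins of the even sublattice changes $I$ into $N-I$ and $\mu_\beta$ into $\mu_{-\beta}$, and it preserves $q$ and $\pi_\star$. We call this the \emph{sublattice symmetry}.

\section{Efficiency of the Wang-Landau algorithm}\label{sec:results}

Except for Proposition~\ref{prop:learning}, all the statements concern the setting of Section~\ref{sec:ising}. The letters $c$ and $C$ denote positive constants, independent of $L$ and $\beta$, whose values may change from line to line.

\subsection{Assumption on the adaption rate}

The only assumption concerns the step-sizes.
\begin{itemize}
\item[\textbf{A1}] $\gamma_n=\gamma_\star n^{-\alpha}$ for some $\gamma_\star\in(0,1/2]$ and $\alpha\in(1/2,1)$.
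\end{itemize}
For instance, the sequence $\gamma_n=\frac12n^{-3/4}$ can be used for every $L$.

\subsection{Absence of low-energy traps}

The following inequality is the key to the upper bounds. It is proved in Section~\ref{proof:onesided}.

\begin{prop}\label{prop:onesided}
There exists $C$ such that, for all $\beta\in[0,\log N]$ and all $f:\X\to\R$,
\begin{equation}\label{eq:onesided}
\mu_\beta(f^2S)\le\big(\mu_\beta(S)+1\big)\,\mu_\beta(f^2)+N^C\,\D_{\mu_\beta}(f).
\end{equation}
\end{prop}

A probability measure $f^2\mu_\beta$ with a very small Dirichlet form is a metastable state of the dynamics at inverse temperature $\beta$. By~\eqref{eq:onesided}, its mean energy cannot be much below the equilibrium value. The inequality is one-sided, and it holds at low temperatures where the spectral gap of this dynamics is exponentially small.

\subsection{Relaxation of the ideal chain}

Since $\frac{d}{d\beta}\mu_\beta(f^2)=\Cov_{\mu_\beta}(f^2,S)$, the bound~\eqref{eq:onesided} is a differential inequality in $\beta$. Integrating it from infinite temperature gives a Poincar\'e inequality for a mixture of Gibbs measures. That inequality in turn forces the mixture to give at least an inverse polynomial mass to every energy level. This leads to the next theorem (see Section~\ref{proof:gap}).

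\begin{theo}\label{theo:gap}
There exists $C$ such that $\trel\le N^C$ and $\ttun\le N^C$.
\end{theo}

As $\min\pi_\star\ge2^{-N}/d$, the lazy version of the ideal chain therefore mixes in polynomial time from every configuration~\cite[Chapter~12]{LP}.

\subsection{Convergence of the weight sequence in polynomial time}

Theorem~\ref{theo:gap} does not say that $P_{\theta_n}$ mixes rapidly during the run, since the ratios $\theta_0(i)/\theta_\star(i)$ may be exponentially large. The next result, proved in Section~\ref{proof:learning}, shows that a bound for the ideal chain is nevertheless sufficient.

\begin{prop}\label{prop:learning}
Consider the general setting of Section~\ref{sec:notation}, assume A1, and put
\[
K=\osc\log\frac{\theta_0}{\theta_\star}+\log\frac1{\min\pi_\star}.
\]
There exists $C$, depending only on $\alpha$ and $\gamma_\star$, such that for every $X_0$ and every $\eps\in(0,1)$,
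\[
\PP\left(\max_i\Big|\log\frac{\theta_n(i)}{\theta_\star(i)}\Big|\le\eps\ \text{ for all }\ n\ge C\Big(\frac{dK(1+\trel)}{\eps}\Big)^{C}\right)\ge1-\eps .
\]
\end{prop}

For the Ising model with uniform initial weights, $2^{-N}\le\theta_\star(i)\le1$ gives $K\le3N$. Combining Proposition~\ref{prop:learning} with Theorem~\ref{theo:gap}, we obtain our main result.

\begin{theo}\label{theo:main}
Assume A1, and run the Wang-Landau algorithm on the Ising model from an arbitrary configuration, with $\theta_0(i)=1/d$. There exists $C$, depending only on $\alpha$ and $\gamma_\star$, such that for every even $L\ge4$ and every $\eps\in(0,1)$, with probability at least $1-\eps$,
\[
e^{-\eps}g(i)\le 2^N\theta_n(i)\le e^{\eps}g(i)\qquad\text{for all energy levels $i$ and all } n\ge (N/\eps)^C .
\]
\end{theo}

On this event, $2^N\sum_i\theta_n(i)e^{\beta(2N-4i)}$ approximates $Z(\beta)$ within a factor $e^\eps$, simultaneously for all real $\beta$. Moreover, $\pi_{\theta_n}$ is within a factor $e^{2\eps}$ of $\pi_\star$. If the weights are frozen for a production run, the resulting chain therefore has a polynomial relaxation time as well.

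\subsection{Slowing down at the critical energy}

Our last result is proved in Section~\ref{proof:lower}.

\begin{theo}\label{theo:lower}
There exists $c>0$ such that $\trel\wedge\ttun\ge c\,L^{19/4}(\log L)^{-4}$.
\end{theo}

The exponent has a simple origin. To leave the ordered phase, the system must lose a magnetization of the critical order $L^{15/8}$. With single spin flips this takes at least about $L^{15/4}$ steps. These steps must be made in the critical window of energies, where a flat histogram spends only a fraction of about $1/L$ of its time.

\section{Proofs}\label{sec:proofs}

In the proofs about the Ising model we assume that $L$ is large. The finitely many other values are absorbed in the constants.

\subsection{Equilibrium estimates}\label{sec:equilibrium}

Let $|x|$ be the supremum norm, $B_r(x)=\{y:|y-x|\le r\}$, $\partial B_r(x)=\{y:|y-x|=r\}$ and $B_r=B_r(0)$. For $\Lambda\subset\T$, let $\mu_\Lambda^\tau$ be $\mu_\beta$ conditioned to agree with $\tau$ outside $\Lambda$. We write $\av{\cdot}_r^+$ for the expectation in $B_r$ with the spins of $\partial B_r$ fixed to $+1$, $\av{\cdot}^0_r$ for the free boundary condition, and $\av{\cdot}_\infty$ for the infinite-volume limit of the latter.

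We use the Griffiths and GHS inequalities~\cite{FV}. We also use the random-cluster model with cluster weight $2$ and edge parameter $p=1-e^{-2\beta}$, with its standard properties~\cite{Grimmett}: the Edwards-Sokal coupling, the FKG inequality, the domain Markov property, monotonicity in $\beta$ and in the boundary condition, and planar duality. The dual parameter $\beta^*$ is given by $e^{-2\beta^*}=\tanh\beta$, and $\beta_c$ lies between $\beta$ and $\beta^*$. The wired and free measures on $B_r$ are $\phi_r^1$ and $\phi_r^0$.

For $\Lambda\ne\T$, let $\phi^1_\Lambda$ be the random-cluster measure on the edges meeting $\Lambda$, with all the outer vertices wired together. The edge configuration coupled with $\mu^\tau_\Lambda$ has law
\begin{equation}\label{eq:ES}
\phi^1_\Lambda\big(\,\cdot\mid\text{no open path joins two outer vertices with opposite spins}\big).
\end{equation}
The conditioning event is decreasing, so this law is dominated by $\phi_\Lambda^1$. Given the edges, $\sigma_u\sigma_v$ has mean zero unless $u$ and $v$ are connected to each other or both connected to outer vertices. Under the plus boundary condition it equals $1$ in these cases. This gives the classical inequality
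\begin{equation}\label{eq:plus}
\mu_\Lambda^\tau(\sigma_u\sigma_v)\le\mu_\Lambda^+(\sigma_u\sigma_v)\qquad\text{for all }\tau\text{ and all }u,v\in\Lambda .
\end{equation}

We rely on four published results on the planar model.
\begin{enumerate}[(F1)]
\item \emph{Correlation length}~\cite{MW,BD}. For $0<\beta<\beta_c$, $\av{\sigma_0\sigma_x}_\infty\le e^{-2(\beta^*-\beta)|x|}$.
\item \emph{Near-critical crossings}~\cite[Theorem~1.3]{DGP}. Let $s\ge1$ and $0\le\beta\le\beta_c+1/s$. Let $R$ be $[0,s]^2$ or $[0,s]\times[0,2s]$, with any boundary condition. With probability at least $c$, no open path in $R$ joins two given opposite sides. (The case $\beta<\beta_c$ follows by monotonicity.)
\item \emph{Critical one-arm probability}~\cite{DHN,CHI}. At $\beta_c$, for $s\ge1$ and any boundary condition on $B_{2s}$, the probability of $\{0\conn\partial B_s\}$ lies between $cs^{-1/8}$ and $Cs^{-1/8}$.
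\item \emph{Internal energy}~\cite{Onsager,MW}. If $v$ is a neighbor of $0$ and $0<\delta=|\beta-\beta_c|\le1/4$, then $|\av{\sigma_0\sigma_v}_\infty-1/\sqrt2|\le C\delta\log(1/\delta)$.
\end{enumerate}

We need the following consequence of (F1), with constants uniform in the temperature.

\begin{lemma}\label{lem:decay}
Let $\beta>0$, $\delta=|\beta-\beta_c|>0$ and $r\ge2$.
\begin{enumerate}[a)]
\item If $\beta<\beta_c$, then $\phi^1_r(0\conn\partial B_r)=\av{\sigma_0}^+_r\le Cre^{-2\delta(r-1)}$. If $\beta>\beta_c$, the same bound holds for the model at $\beta^*$.
\item If $r\ge6$ and $v$ is a neighbor of $0$, then $\av{\sigma_0\sigma_v}^+_r-\av{\sigma_0\sigma_v}^0_r\le Cre^{-\delta r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\beta<\beta_c$. The plus boundary condition acts on $B_{r-1}$ as a non-negative field $h$, supported on $\partial B_{r-1}$ and of total strength at most $8\beta r$. By the GHS inequality, the mean of $\sigma_0$ in the field $th$ is concave in $t\ge0$, and it vanishes at $t=0$. Hence, by (F1),
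\[
\av{\sigma_0}_r^+\le\sum_yh_y\av{\sigma_0\sigma_y}^0_{r-1}\le Cre^{-2(\beta^*-\beta)(r-1)} .
\]
Both claims follow, since duality is an involution and $|\beta^*-\beta|\ge\delta$.

b) Let $e$ be the edge $0v$, and let $A$ be either $\{0\conn v\}$ or $\{e\text{ is open}\}$. Under $\phi^1_r$, given the cluster of the boundary, the configuration on the remaining vertices has a free law, which is dominated by $\phi_r^0$. Therefore
\begin{equation}\label{eq:influence}
\phi^1_r(A)-\phi^0_r(A)\le\phi_r^1(0\conn\partial B_r),
\end{equation}
even when connections through the wired boundary are counted. With $A=\{0\conn v\}$, this settles the case $\beta<\beta_c$.

Now let $\beta>\beta_c$. Under either boundary condition, $e$ is open with probability $p(1+\av{\sigma_0\sigma_v})/2$, and $p>1/2$. So it suffices to compare the two probabilities that the dual edge $e^*$ is open. In the dual box of radius $r-2$ around an endpoint of $e^*$, both dual laws lie between the free and wired measures at $\beta^*$. By~\eqref{eq:influence} and a), the difference is at most $Cre^{-2\delta(r-3)}\le Cre^{-\delta r}$.
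\end{proof}

For $r\le L/4$, the Griffiths inequalities place both $\mu_\beta(\sigma_0\sigma_v)$ and $\av{\sigma_0\sigma_v}_\infty$ between $\av{\sigma_0\sigma_v}^0_r$ and $\av{\sigma_0\sigma_v}^+_r$. Part b) thus bounds the difference between any two of these four numbers.

\subsection{Proof of Proposition~\ref{prop:onesided}}\label{proof:onesided}

A \emph{rectangle} is a set $J_1\times J_2\subset\T$, where each $J_k$ is a proper interval of $\Z/L\Z$ or the whole circle. Let $\Var_xf$ be the conditional variance of $f$ under $\mu_\beta$, given all the spins except $\sigma_x$. The next lemma is proved in Section~\ref{proof:local}.

\begin{lemma}\label{lem:local}
Let $\beta>0$, $\delta=|\beta-\beta_c|$, and let $\Lambda=J_1\times J_2$ be a rectangle with $|J_1|\vee|J_2|=a$. For all $\tau$ and $f$,
\[
\Var_{\mu^\tau_\Lambda}(f)\le C\,a^Ce^{C(\beta+\delta a)}\sum_{x\in\Lambda}\mu_\Lambda^\tau(\Var_xf).
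\]
\end{lemma}

\subsubsection{Proof of~\eqref{eq:onesided}}

By continuity we may take $\beta>0$. Put $r=\lceil2\delta^{-1}\log N\rceil+6$, with $r=\infty$ if $\delta=0$. Fix an edge $uv$. Let $\Lambda=B_{r-1}(u)$ if $r\le L/4$, and $\Lambda=\T$ otherwise. Write $\nu=\mu_\Lambda^\tau$.

This rectangle is large enough to ensure that, for every $\tau$,
\begin{equation}\label{eq:largeenough}
\nu(\sigma_u\sigma_v)\le\mu_\beta(\sigma_u\sigma_v)+\frac1{4N}.
\end{equation}
This is trivial if $\Lambda=\T$. Otherwise it follows from~\eqref{eq:plus} and Lemma~\ref{lem:decay}, because $Cre^{-\delta r}\le CLN^{-2}$. On the other hand, the side $a$ of $\Lambda$ is at most $L\wedge4r$, so $\delta a\le C\log N$. As $\beta\le\log N$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:smallenough}
\Var_\nu(f)\le N^C\sum_{x\in\Lambda}\nu(\Var_xf).
\end{equation}

Let $\sigma,\sigma'$ be independent with law $\nu$. By the Cauchy-Schwarz inequality,
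\[
\Cov_\nu(f^2,\sigma_u\sigma_v)\le\PE\big|f(\sigma)^2-f(\sigma')^2\big|\le\sqrt{8\,\nu(f^2)\Var_\nu(f)}\le\frac{\nu(f^2)}{4N}+8N\Var_\nu(f).
\]
Combine this with~\eqref{eq:largeenough} and~\eqref{eq:smallenough}, and average over $\tau$ with law $\mu_\beta$. We get
\[
\mu_\beta(f^2\sigma_u\sigma_v)\le\Big(\mu_\beta(\sigma_u\sigma_v)+\frac1{2N}\Big)\mu_\beta(f^2)+N^C\sum_{x\in\T}\mu_\beta(\Var_xf).
\]
The last sum is at most $N\D_{\mu_\beta}(f)$, because $st/(s+t)\le s\wedge t$ for $s,t>0$. Summing over the $2N$ edges gives~\eqref{eq:onesided}. \qed

\subsubsection{Proof of Lemma~\ref{lem:local}}\label{proof:local}

Let $\kappa(\Lambda)$ be the smallest constant such that $\Var_{\mu^\tau_\Lambda}(f)\le\kappa(\Lambda)\sum_{x\in\Lambda}\mu^\tau_\Lambda(\Var_xf)$ for all $\tau$ and $f$. If $a<20$, comparison with the uniform measure gives $\kappa(\Lambda)\le Ce^{C\beta}$.

Suppose now that $a=|J_1|\ge20$ and $b=|J_2|\le a$. Let $U_1,U_2\subset\Lambda$ each consist of $\lceil a/4\rceil$ consecutive columns. We place them at the two ends of $J_1$ if it is an interval, and opposite each other if it is the circle. They are separated in $\Lambda$ by one or two gaps, each having at least $a/10+1$ columns. Put $\Lambda_k=\Lambda\setminus U_k$.

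\medskip\noindent\emph{Step 1: disconnection.} We claim that
\begin{equation}\label{eq:rho}
\rho:=\phi^1_{\Lambda_1}\big(\text{no open path in $\Lambda$ joins $U_1$ to $U_2$}\big)\ge e^{-C(1+\delta a)} .
\end{equation}
By the FKG inequality, it suffices to treat one gap. Let $s=\lfloor (b/10)\wedge(1/\delta)\rfloor$.

If $s=0$, we close the $b$ edges between two adjacent columns of the gap. This has probability at least $e^{-2\beta b}$. Since $b<10$ or $\delta>1$, we have $\beta b\le(1+\delta)b\le10+2\delta b$, which proves the claim.

If $s\ge1$, choose coordinates so that the strip $[0,s]\times J_2$ lies in the gap. Cover it by at most $Cb/s\le C(1+\delta b)$ rectangles $R_j=[0,s]\times[y_j,y_j+2s]$ contained in the strip, with $0<y_{j+1}-y_j\le s$. The indexing is cyclic if $J_2$ is the circle. Let $Q_j=[0,s]\times[y_j,y_j+s]$. Consider a path crossing the strip horizontally, lifted to the plane if $J_2$ is the circle. Let $j$ be the largest index such that the path stays at height at least $y_j$. Either the path stays in $R_j$, or it crosses $Q_{j+1}$ vertically. So the gap is not crossed if no $R_j$ is crossed horizontally and no $Q_j$ is crossed vertically. By (F2) and the domain Markov property, each of these decreasing events has probability at least $c$. The FKG inequality gives~\eqref{eq:rho}.

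\medskip\noindent\emph{Step 2: coupling.} Condition $\mu^\tau_\Lambda$ on two different configurations on $U_1$. We claim that the two resulting laws of the spins in $U_2$ can be coupled to agree with probability at least $\rho$.

Let $\omega,\omega'$ have the corresponding laws~\eqref{eq:ES} in $\Lambda_1$, and let $\omega^1$ have law $\phi^1_{\Lambda_1}$. Start with $\mathcal C=U_1$. As long as an unrevealed edge has an endpoint in $\mathcal C$, reveal its state in the three configurations. To do so, use one uniform variable and the three conditional probabilities given the edges already revealed. If the edge is open in $\omega^1$ and its other endpoint is in $\Lambda_1$, add this endpoint to $\mathcal C$.

Since the conditioning in~\eqref{eq:ES} is on a decreasing event, the FKG inequality and monotonicity in the boundary condition show inductively that $\omega,\omega'\le\omega^1$ on the revealed edges. At the end, all the edges between $\mathcal C$ and $\Lambda\setminus\mathcal C$ are thus closed in both $\omega$ and $\omega'$. Given the revealed edges, in both Edwards-Sokal couplings the spins of $\Lambda\setminus\mathcal C$ form an Ising model with boundary condition $\tau$ outside $\Lambda$ and no interaction with $\mathcal C$. We can take them equal. Finally, $\mathcal C\cap U_2=\emptyset$ with probability $\rho$.

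\medskip\noindent\emph{Step 3: recursion.} Let $\Pi_k$ be the conditional expectation given the spins of $U_k$, viewed as an orthogonal projection in $L^2(\mu_\Lambda^\tau)$. By Step~2, $\osc(\Pi_1\Pi_2f)\le(1-\rho)\osc f$. The eigenvalues of the self-adjoint operator $\Pi_2\Pi_1\Pi_2$ on centered functions are thus at most $1-\rho$. For centered $f$ we deduce $\|\Pi_1\Pi_2f\|\le(1-\rho/2)\|f\|$, and
\[
\frac\rho2\|f\|\le\|f-\Pi_1\Pi_2f\|\le\|f-\Pi_1f\|+\|f-\Pi_2f\| .
\]
Since $\|f-\Pi_kf\|^2$ is the mean conditional variance of $f$ in $\Lambda_k$, this yields
\[
\kappa(\Lambda)\le16\rho^{-2}\max_k\kappa(\Lambda_k)\le e^{C(1+\delta a)}\max_k\kappa(\Lambda_k).
\]
We iterate, always cutting the longer side, until both sides are smaller than $20$. Every two steps multiply the longer side by at most $3/4$. So there are at most $C\log a$ steps, and the successive longer sides sum to at most $Ca$. The lemma follows. \qed

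\subsection{Proof of Theorem~\ref{theo:gap}}\label{proof:gap}

Put $\bar\beta=\log N$ and
\[
m=\mu_0+\int_{-\bar\beta}^{\bar\beta}\mu_\beta\,d\beta .
\]
Let $f$ satisfy $\mu_0(f)=0$. Simple random walk on the hypercube has spectral gap $2/N$, so $\mu_0(f^2)\le N\D_{\mu_0}(f)$. By Proposition~\ref{prop:onesided},
\[
\frac d{d\beta}\mu_\beta(f^2)\le\mu_\beta(f^2)+N^C\D_{\mu_\beta}(f),\qquad0\le\beta\le\bar\beta .
\]
Gronwall's lemma and the superadditivity of $\nu\mapsto\D_\nu(f)$ give
\[
\mu_\beta(f^2)\le e^{\bar\beta}\Big(N\D_{\mu_0}(f)+N^C\int_0^{\bar\beta}\D_{\mu_t}(f)\,dt\Big)\le N^{C}\D_m(f).
\]
By the sublattice symmetry, the final bound also holds for $-\bar\beta\le\beta\le0$. Integrating in $\beta$, we find that for every $f$,
\begin{equation}\label{eq:poincarem}
m\big((f-\mu_0(f))^2\big)\le N^C\D_m(f).
\end{equation}

\begin{lemma}\label{lem:compare}
There exists $C$ such that $N^{-C}m\le\pi_\star\le N^Cm$.
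\end{lemma}

\begin{proof}
Both measures are constant on each stratum, and $m(\X)=1+2\bar\beta$. It is therefore enough to prove $m(\X_i)\ge N^{-C}$ for every stratum. By the sublattice symmetry we may assume $i\le N/2$.

A configuration is determined up to sign by its set of edges with $\sigma_u\ne\sigma_v$. Hence $Z(\beta)\le2e^{2N\beta}(1+e^{-2\beta})^{2N}$. For $\beta\ge\bar\beta/2$, the all-plus configuration thus has probability at least $1/(2e^2)$. Its $m$-mass is at least $c$, and by symmetry so is that of a checkerboard. This settles the case $i=0$.

Let $2\le i\le N/2$. Fix a rectangle $Q$ of $3\times4$ sites, and let $\sigma^\flat$ be $\sigma$ with all the spins of $Q$ set to $+1$. The set $A=\{\sigma:I(\sigma^\flat)\le i-2\}$ contains the all-plus configuration. It does not contain the checkerboards, for which $I(\sigma^\flat)\ge N-24$. So $m(A)\wedge m(A^c)\ge c$, and~\eqref{eq:poincarem} gives $\D_m(\un_A)\ge N^{-C}$. One flip changes $I(\sigma^\flat)$ by at most $2$, so $A$ can only be left from
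\[
A'=\{\sigma:I(\sigma^\flat)\in\{i-3,i-2\}\}.
\]
Consequently $m(A')\ge\D_m(\un_A)\ge N^{-C}$.

The rectangle $Q$ has two interior sites, which are adjacent. Flipping one of them in $\sigma^\flat$ increases $I$ by $2$, and flipping both increases it by $3$. We thus obtain a map from $A'$ to $\X_i$ which only modifies spins in $Q$. It is at most $2^{12}$-to-one. It changes $S$ by at most $96$, and hence changes the $m$-mass of a configuration by a factor at most $e^{96\bar\beta}=N^{96}$. Therefore $m(\X_i)\ge N^{-C}$.
\end{proof}

By~\eqref{eq:poincarem} and Lemma~\ref{lem:compare},
\[
\Var_{\pi_\star}(f)\le\pi_\star\big((f-\mu_0(f))^2\big)\le N^C\D_{\pi_\star}(f),
\]
which is the bound on $\trel$.

For the tunneling time, consider the ideal chain modulo the reversal of all spins, so that $\X_0$ and $\X_N$ become single states. By the sublattice symmetry, their commute time is $2\ttun$. The commute time identity and the Dirichlet principle~\cite[Chapters~9 and~10]{LP} give
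\begin{equation}\label{eq:dirichlet}
\frac1{2\ttun}=\min\big\{\D_{\pi_\star}(F):\ F=1\text{ on }\X_0,\ F=0\text{ on }\X_N\big\}.
\end{equation}
Here $F$ need not be assumed even, since symmetrizing it does not increase $\D_{\pi_\star}(F)$. Every such $F$ has variance at least $1/(2d)$. Hence $\ttun\le d\,\trel$. \qed

\subsection{Proof of Proposition~\ref{prop:learning}}\label{proof:learning}

In this section, constants depend only on $\alpha$ and $\gamma_\star$. We put $\lambda=1/(1+\trel)$.

Up to normalization, both rules~\eqref{eq:standard} and~\eqref{eq:linear} multiply the weight of the visited stratum by a factor $e^{\eta_{n+1}}$ and leave the other weights unchanged. This factor lies between $1+\gamma_{n+1}$ and $1+\gamma_{n+1}/(1-\gamma_{n+1})$. Hence
\begin{equation}\label{eq:eta}
0\le\eta_n\le2\gamma_n,\qquad|\eta_n-\gamma_n|\le2\gamma_n^2 .
\end{equation}
Define $w_0=\log(\theta_0/\theta_\star)$ and $w_{n+1}(i)=w_n(i)+\eta_{n+1}\un_{\X_i}(X_{n+1})$. Then $\theta_n\propto\theta_\star e^{w_n}$ and $\pi_{\theta_n}\propto e^{-w_n\circ I}\pi_\star$. We have the a priori bounds
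\begin{equation}\label{eq:apriori}
\osc w_n\le K+Cn^{1-\alpha},\qquad\log\frac1{\min\pi_{\theta_n}}\le K+Cn^{1-\alpha}.
\end{equation}

Our Lyapunov function is
\[
V(w)=\log\Big(\frac1d\sum_ie^{w(i)}\Big)-\frac1d\sum_iw(i)=\frac1d\sum_i(\xi_i-1-\log\xi_i),\qquad\xi_i=\frac{d\,e^{w(i)}}{\sum_ke^{w(k)}} .
\]
It satisfies $0\le V(w)\le\osc w$ and $\partial_iV=(\xi_i-1)/d$. Its second derivative in a direction $h$ is the variance of $h$ under the probability vector $\xi/d$. Thus
\begin{equation}\label{eq:taylor}
|V(w+h)-V(w)|\le\osc h,\qquad V(w+h)\le V(w)+\nabla V(w)\cdot h+(\osc h)^2 .
\end{equation}
If $|\xi_i-1|\le1/2$ for all $i$, then $V\le d^{-1}\sum_i(\xi_i-1)^2=d\|\nabla V\|^2$, with the Euclidean norm. Otherwise $\|\nabla V\|\ge1/(2d)$. In both cases,
\begin{equation}\label{eq:gradient}
\|\nabla V\|^2\ge\frac{V\wedge1}{4d^2}.
\end{equation}

\subsubsection{Two technical results}

The first lemma is again a one-sided inequality. It holds however far $w$ is from its limit.

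\begin{lemma}\label{lem:drift}
Let $w\in\R^d$, let $\nu$ be a positive multiple of $e^{-w\circ I}\pi_\star$, and set
\[
G_w(x)=\partial_{I(x)}V(w)+\frac{\|\nabla V(w)\|^2}{3d}.
\]
Then $|G_w|\le1$, and $\nu(f^2G_w)\le\frac2\lambda\D_\nu(f)$ for every $f$.
\end{lemma}

\begin{proof}
The first claim follows from $-1/d\le\partial_iV\le1-1/d$ and $\|\nabla V\|\le1$. For the second, view $\xi$ as the function $x\mapsto\xi_{I(x)}$. All variances below are under $\pi_\star$. We have $\pi_\star(\xi)=1$, $\xi\le d$, and
\[
\chi:=\Var(\xi)=d\|\nabla V(w)\|^2\le d .
\]
By homogeneity, we may assume that $\nu=\pi_\star/\xi$ and $\nu(f^2)=1$. Note that $\nu\ge\pi_\star/d$. With $a=\pi_\star(f)$,
\[
1-a^2=\nu\big((f-a\xi)^2\big)\ge\frac1d\Var(f-a\xi)\ge\frac1d\Big(\frac{a^2\chi}2-\Var f\Big).
\]
Since $(1+t)^{-1}\le1-2t/3$ for $0\le t\le1/2$, this implies $a^2\le1-\chi/(3d)+\Var f$. Therefore
\[
\nu\big(f^2\,\partial_{I(\cdot)}V(w)\big)=\frac{\pi_\star(f^2)-1}d=\frac{\Var f+a^2-1}d\le\frac{2\Var f}d-\frac{\|\nabla V(w)\|^2}{3d}.
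\]
We conclude with $\D_\nu(f)\ge\D_{\pi_\star}(f)/d\ge\lambda\Var(f)/d$.
\end{proof}

\begin{lemma}\label{lem:FK}
Let $n,T\ge1$ and $\zeta=2\gamma_nT$. Then
\[
\PE\Big[\exp\Big(\frac\lambda2\sum_{k=1}^TG_{w_n}(X_{n+k})\Big)\,\Big|\,\mathcal F_n\Big]\le\frac{2e^{3\zeta T}}{\sqrt{\min\pi_{\theta_n}}}.
\]
\end{lemma}

\begin{proof}
Write $P=P_{\theta_n}$, $\nu=\pi_{\theta_n}$ and $H=\lambda G_{w_n}/2$, so that $|H|\le1/2$. We identify functions with multiplication operators. The matrix $e^{H/2}Pe^{H/2}$ has non-negative entries and is self-adjoint in $L^2(\nu)$. By Lemma~\ref{lem:drift},
\[
\nu(fPf)=\nu(f^2)-\D_\nu(f)\le\nu\big(f^2(1-H)\big)\le\nu(f^2e^{-H}).
\]
Its largest eigenvalue is thus at most $1$. By the Perron-Frobenius theorem, so is its norm.

For $0\le k\le T$ we have $\osc(w_{n+k}-w_n)\le\zeta$. So the acceptance probabilities of $P_{\theta_{n+k}}$ are within a factor $e^\zeta$ of those of $P$, and entrywise
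\[
P_{\theta_{n+k}}\le\bar P:=e^\zeta P+\zeta\,\mathrm{Id}.
\]
By successive conditioning, the expectation in the statement is at most
\[
\big((\bar Pe^H)^T\un\big)(X_n)=\big(e^{-H/2}(e^{H/2}\bar Pe^{H/2})^Te^{H/2}\un\big)(X_n).
\]
The operator $e^{H/2}\bar Pe^{H/2}$ has norm at most $e^\zeta+2\zeta\le e^{3\zeta}$. The result follows from the inequality $|f(x)|\le\nu(x)^{-1/2}\|f\|_{L^2(\nu)}$.
\end{proof}

\subsubsection{Decrease of the Lyapunov function}

Put $\vartheta=2\alpha-1\in(0,1)$ and $V_j=V(w_{j^2})$. Let $j\ge1$ satisfy $j^{1-\vartheta}\ge K$. We apply Lemma~\ref{lem:FK} with $n=j^2$ and $T=2j+1$. Here $\gamma_n=\gamma_\star j^{-1-\vartheta}$, $\zeta\le Cj^{-\vartheta}$ and $n^{1-\alpha}=j^{1-\vartheta}$. By~\eqref{eq:apriori} and Markov's inequality, with probability at least $1-\exp(-j^{1-\vartheta})$,
\begin{equation}\label{eq:good}
\sum_{k=1}^TG_{w_n}(X_{n+k})\le\frac C\lambda\,j^{1-\vartheta}.
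\end{equation}
Moreover, \eqref{eq:eta} and A1 give $\sum_{k=1}^T|\eta_{n+k}-\gamma_n|\le Cj^{-1-\vartheta}\le Cj^{-2\vartheta}$. So when~\eqref{eq:good} holds, \eqref{eq:taylor} and~\eqref{eq:gradient} yield
\begin{equation}\label{eq:recursion}
\begin{aligned}
V_{j+1}&\le V_j+\gamma_n\sum_{k=1}^T\partial_{I(X_{n+k})}V(w_n)+Cj^{-2\vartheta}\\
&\le V_j-\frac c{d^3}\,j^{-\vartheta}(V_j\wedge1)+\frac C\lambda\,j^{-2\vartheta}.
\end{aligned}
\end{equation}

Let $v=\eps^2/(25d)$. For a small constant $c'>0$, choose an integer $j_0$ such that
\[
j_0^{1-\vartheta}\ge K,\qquad\sum_{j\ge j_0}\exp(-j^{1-\vartheta})\le\eps,\qquad j_0^{-\vartheta}\le\frac{c'\lambda v}{d^3}.
\]
This is possible with $j_0\le C(dK/(\lambda\eps))^C$. With probability at least $1-\eps$, \eqref{eq:recursion} holds for all $j\ge j_0$, and we work on this event. If $c'$ is small enough, then for $j\ge j_0$:
\begin{itemize}
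\item $|V(w_n)-V_j|\le v/2$ for $j^2\le n\le(j+1)^2$, by~\eqref{eq:taylor};
\item if $V_j\ge v/2$, then $V_{j+1}\le V_j-cvd^{-3}j^{-\vartheta}$, by~\eqref{eq:recursion}.
\end{itemize}
By~\eqref{eq:apriori}, $V_{j_0}\le Cj_0^{1-\vartheta}$. The second property then shows that $V_{j_1}\le v$ for some $j_1$ with $j_0\le j_1\le Cj_0(d^3/v)^{1/(1-\vartheta)}$. The two properties together give $V_j\le v$ for all $j\ge j_1$, and $V(w_n)\le2v$ for all $n\ge j_1^2$.

For these $n$ and every $i$, we have $\xi_i-1-\log\xi_i\le2dv<\eps^2/12$. Since $e^t-1-t\ge\eps^2/12$ when $|t|\ge\eps/2$, it follows that $|\log\xi_i|\le\eps/2$. Finally,
\[
\frac{\theta_n(i)}{\theta_\star(i)}=\frac{\xi_i}{\sum_k\theta_\star(k)\xi_k}\in[e^{-\eps},e^\eps].
\]
This proves Proposition~\ref{prop:learning}, and with it Theorem~\ref{theo:main}. \qed

\subsection{Proof of Theorem~\ref{theo:lower}}\label{proof:lower}

In this section we set
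\[
\ell=\log L,\qquad\delta=\ell^3/L,\qquad r=\lfloor L/\ell\rfloor .
\]
A quantity is called \emph{negligible} if it is at most $Ce^{-c\ell^2}$, uniformly in the values of $\beta$ under consideration. It remains so after multiplication by a fixed power of $N$.

Choose a set $\mathcal Z\subset\T$ of at least $c\ell^2$ sites at mutual distances at least $7r$. Let $M_z=\sum_{x\in B_r(z)}\sigma_x$ and $\psi(t)=1\wedge(t-1)_+$. We measure the local order of a configuration by
\[
\Phi(\sigma)=\frac1{|\mathcal Z|}\sum_{z\in\mathcal Z}\psi\Big(\frac{|M_z|}{y}\Big),\qquad y=c_1r^{15/8}.
\]
The next lemma, proved in Section~\ref{proof:order}, states that $\Phi$ distinguishes the two sides of the critical window.

\begin{lemma}\label{lem:order}
There exist $c_0,c_1>0$ such that $\mu_\beta(\Phi<2c_0)$ is negligible for $\beta\ge\beta_c+\delta$, and $\mu_\beta(\Phi>c_0)$ is negligible for $0<\beta\le\beta_c-\delta$.
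\end{lemma}

\subsubsection{Construction of a test function}

Define $S_\pm=\mu_{\beta_c\pm2\delta}(S)\pm(L+8)$ and $W=\{S_-\le S\le S_+\}$. By Lemma~\ref{lem:decay}~b) with radius $\lfloor L/4\rfloor$, and by (F4),
\begin{equation}\label{eq:window}
S_\pm=\sqrt2\,N+O(L\ell^4),\qquad\text{so that}\qquad\pi_\star(W)\le C\ell^4/L .
\end{equation}
The function $\log Z$ is convex, with derivative $\mu_\beta(S)$. Hence, for every real $\beta\le\beta_c+\delta$,
\[
\mu_\beta(S\ge S_+-8)\le e^{-\delta(S_+-8)}\frac{Z(\beta+\delta)}{Z(\beta)}\le e^{-\delta L}=e^{-\ell^3}.
\]
In the same way, $\mu_\beta(S\le S_-+8)\le e^{-\ell^3}$ for $\beta\ge\beta_c-\delta$. For $\beta\le0$, the bounded differences inequality gives $\mu_\beta(S\ge S_-)\le\mu_0(S\ge N)\le e^{-cN}$. Together with Lemma~\ref{lem:order}, these bounds show that the set
\[
E=\{S\ge S_+-8,\ \Phi<2c_0\}\cup\{S_-\le S\le S_-+8,\ \Phi>c_0\}
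\]
has negligible probability under $\mu_\beta$ for every real $\beta$. By Lemma~\ref{lem:compare}, $\pi_\star(E)$ is negligible.

Let $F=1$ on $\{S>S_+\}$, $F=0$ on $\{S<S_-\}$, and $F=\psi(\Phi/c_0)$ on $W$. Consider two configurations which differ by one spin and on which $F$ differs. One flip changes $S$ by at most $8$, so at least one of them is in $W$. If exactly one is in $W$, that one belongs to $E$. If both are in $W$, the two values of $F$ differ by at most $2/(c_0|\mathcal Z|y)\le CL^{-15/8}$. Therefore
\[
\D_{\pi_\star}(F)\le CL^{-15/4}\pi_\star(W)+\pi_\star(E)\le C\ell^4L^{-19/4}.
\]
By~\eqref{eq:window}, $F=1$ on $\X_0$ and $F=0$ on $\X_N$, so the bound on $\ttun$ follows from~\eqref{eq:dirichlet}. Each of the sets $\{S>S_+\}$ and $\{S<S_-\}$ contains a fraction at least $c$ of the strata. Thus $\Var_{\pi_\star}(F)\ge c$, which gives the bound on $\trel$. \qed

\subsubsection{Proof of Lemma~\ref{lem:order}}\label{proof:order}

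\emph{Low temperatures.} In the random-cluster model, let $Y_z$ be the number of sites $x\in B_r(z)$ such that $x\conn\partial B_r(x)$. Consider first the free measure on $B_{3r}(z)$ at $\beta_c$. By (F3), each $x$ is counted with probability at least $cr^{-1/8}$. By (F3) in two disjoint boxes, $x$ and $x'$ are both counted with probability at most $C(1+|x-x'|)^{-1/4}$. So $Y_z$ has mean at least $cr^{15/8}$ and second moment at most $Cr^{15/4}$. By the Paley-Zygmund inequality, we can fix $c_0,c_1>0$ such that $Y_z\ge2y$ with probability at least $16c_0$.

This event is increasing. The same lower bound therefore holds on the torus for $\beta\ge\beta_c+\delta$, conditionally on all the edges outside $B_{3r}(z)$. These boxes are disjoint. By comparison with a binomial variable, outside an event of negligible probability at least $8c_0|\mathcal Z|$ sites $z$ satisfy $Y_z\ge2y$.

Next, $\delta r\ge\ell^2/2$. By Lemma~\ref{lem:decay}~a) and a union bound, outside an event of negligible probability no dual-open path reaches distance $r$ from its starting point. Then every horizontal or vertical band of width $r$ contains an open circuit winding around the torus. Horizontal and vertical circuits intersect, so they all lie in one cluster $\mathcal C$. An open path from $x$ to $\partial B_r(x)$ crosses one of the bands, and hence meets $\mathcal C$. Consequently $|\mathcal C\cap B_r(z)|\ge Y_z$, and every other cluster meeting $B_r(z)$ is contained in $B_{2r}(z)$.

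Condition on an edge configuration with these properties and on the spin of $\mathcal C$, say $+1$. Then $M_z$ equals $|\mathcal C\cap B_r(z)|$ plus a symmetric random variable, and these variables are independent for different $z$. Each $z$ with $Y_z\ge2y$ thus satisfies $|M_z|\ge2y$ with probability at least $1/2$, independently of the others. Up to a negligible probability, at least $2c_0|\mathcal Z|$ of them do, and then $\Phi\ge2c_0$.

\medskip\noindent\emph{High temperatures.} Let $0<\beta\le\beta_c-\delta$, and condition on the spins outside $B_{3r-1}(z)$. Let $x,x'\in B_r(z)$ and $s=\lfloor|x-x'|/2\rfloor$. By~\eqref{eq:plus} and the Griffiths inequalities, the conditional mean of $\sigma_x\sigma_{x'}$ is at most $(\av{\sigma_0}^+_s)^2$.

By monotonicity and (F3), $\av{\sigma_0}^+_s\le C(1+s)^{-1/8}$. For $s\ge s_0:=10\ell/\delta$, Lemma~\ref{lem:decay}~a) gives $\av{\sigma_0}^+_s\le CL^{-19}$. Summing over $x$ and $x'$, the conditional mean of $M_z^2$ is at most
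\[
Cr^2s_0^{7/4}\le C\ell^{-7/4}r^{15/4}.
\]
For large $L$, the conditional probability of $\{|M_z|>y\}$ is therefore at most $c_0/2$. By comparison with a binomial variable, the probability that more than $c_0|\mathcal Z|$ of these events occur is negligible. Otherwise $\Phi\le c_0$. \qed

\end{document}
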